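\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Total stability for Dynkin quivers via the Euler form]
{Total stability functions for Dynkin quivers via the Euler form}
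\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one formula which, for a Dynkin quiver of any type and any orientation,
defines a stability function such that every indecomposable representation is stable.
This yields a short proof of the theorem of Chang--Qiu--Zhang on Reineke's conjecture.
The proof uses Gabriel's theorem, the Auslander--Reiten formula and the inequality
$|t|\le t^2$ for integers $t$. It does not distinguish between the Dynkin types.

\vskip .3cm
{\parindent=0pt \it Key words:
Reineke's conjecture, total stability, Dynkin quiver, Euler form, Auslander--Reiten translation}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Stability selects the representations of a quiver from which moduli spaces and
Donaldson--Thomas invariants are built. A stable representation is always indecomposable.
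For a Dynkin quiver one may hope to choose the stability so that the converse also holds.

Chang--Qiu--Zhang \cite{CQZ} showed, by means of polygon models for derived categories,
that such a choice always exists.
In this paper, we write down a suitable stability function in closed form
and verify it inside the module category.

\subsection{Stability functions on module categories}
We use slope stability in the sense of King \cite{King} and Rudakov \cite{Rud}.
Let $\h(Q)$ be the category of finite-dimensional representations, or modules,
of a quiver $Q$ over an arbitrary field $\kk$.
A \emph{stability function} on $\h(Q)$ is an additive map
\[
    Z=\kappa+\ii\,\theta\colon K\h(Q)\longrightarrow\CC
\]
whose real part $\kappa$ is positive on nonzero modules. Its \emph{slope} is $\mu=\theta/\kappa$.
A module $M\ne0$ is \emph{stable} if $\mu(L)<\mu(M)$ for all submodules $0\ne L\subsetneq M$,
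and $Z$ is \emph{total} if all indecomposable modules are stable.

\subsection{Reineke's conjecture and earlier work}
The following statement originates in \cite[Conjecture~7.1]{Rei}. We take it in the form proved in \cite{CQZ}.

\begin{conjecture}\label{conj}
If $Q$ is a Dynkin quiver, then $\h(Q)$ admits a total stability function.
\end{conjecture}

Qiu \cite{Qiu} found such a function for one orientation of each Dynkin diagram,
and all orientations in type $A$ were treated in \cite{AI,BGMS,HH,Kin}.
The general proof in \cite{CQZ} starts from the classification of total stability conditions by polygons \cite{QZ}.
It locates the simple objects of a heart in the polygon, separately in types $A$, $D$ and $E$,
and then produces a polygon for each orientation.
In type $E$ this last step rests on eight $30$-gons constructed with GeoGebra.
The result has since been applied to triangulations of permutahedra \cite{DSW}.

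\begin{remark}
Reineke asked in addition that $\kappa$ be the total dimension.
With this restriction the statement is false \cite{Mar,DGK}, so $\kappa$ must be chosen along with $\theta$.
An unpublished proof of the conjecture by Hille--Juteau is reported in \cite[\S~1]{Kel}; we have not seen it.
\end{remark}

\subsection{A formula for all Dynkin quivers}\label{sec:formula}
The diagram of a Dynkin quiver $Q$ is a star with a centre $0$ and three arms,
which have $p_1-1$, $p_2-1$ and $p_3-1$ further vertices.
Arms may be empty, and in type $A$ any vertex can serve as the centre.
Write $|i|$ for the distance from a vertex $i$ to $0$. Define $u\in\RR^{Q_0}$ by
\[
    u_0=1,\qquad u_i=1-\frac{|i|}{p_a}\quad\text{for $i$ on the $a$-th arm.}
\]
For $\eps>0$ and $d\in\ZZ^{Q_0}=K\h(Q)$, set
\begin{equation}\label{eq:Z}
    \kappa(d)=\sum_{i\in Q_0}\eps^{|i|}d_i,\qquad
    \theta(d)=\sum_{i\to j}(d_iu_j-u_id_j),
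\end{equation}
where the second sum runs over the arrows of $Q$. Let $h$ be the Coxeter number of $Q$.

\begin{theorem}[Theorem~\ref{thm:main}]
For any Dynkin quiver $Q$, the stability function $Z=\kappa+\ii\,\theta$ given by \eqref{eq:Z} is total whenever
\begin{equation}\label{eq:eps}
    0<\eps\le\frac{1}{4h\,p_1p_2p_3}.
\end{equation}
In particular, Conjecture~\ref{conj} is true.
\end{theorem}

In Section~\ref{sec:tau} we show that it is enough to have $\mu(\tau M)<\mu(M)$,
where $\tau$ is the Auslander--Reiten translation.
In Section~\ref{sec:theta} we bound $\theta$ by the Tits form.
In Section~\ref{sec:proof} we apply this bound to a reflection of the dimension vector of $M$.
The polygon description of hearts in \cite{CQZ} is neither used nor reproved.

Several ideas come from earlier work.
The criterion of Section~\ref{sec:tau} is a weak form of a theorem of Diaz--Gilbert--Kinser \cite{DGK},
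which is proved there type by type; we give a direct proof of the form we need.
The function $\theta$ is the antisymmetrized Euler form paired with $u$,
and weights of this kind go back to Schofield \cite{Sch}, cf.\ also the explicit weights in type $A$ in \cite{HH}.
The choice of $u$ is modelled on the weighted projective lines of Geigle--Lenzing \cite{GL}.
When all arrows point to the centre, $\theta(d)/d_0$ is, up to an affine change,
their slope of vector bundles for the weights $(p_1,p_2,p_3)$.
There $\tau$ lowers slopes if $\sum 1/p_a>1$, which forces indecomposable bundles to be stable.
None of these results is assumed below.

\section{Preliminaries}

\subsubsection*{Conventions}
From now on $Q$ is a Dynkin quiver. In numerical expressions a module stands for its dimension vector.
We write $S(i)$ and $P(i)$ for the simple and the indecomposable projective module at a vertex $i$.
The Euler form on $\RR^{Q_0}$ and its symmetrization are
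\[
    \<d,e\>=\sum_{i\in Q_0}d_ie_i-\sum_{i\to j}d_ie_j,\qquad (d,e)=\<d,e\>+\<e,d\>.
\]
A \emph{root} is a vector $d\in\ZZ^{Q_0}$ with $\<d,d\>=1$.

We use the following textbook facts, see e.g.\ \cite[Chapter~VIII]{ARS}.
\begin{description}
\item[Euler form] The category $\h(Q)$ is hereditary,
\[
    \<M,N\>=\dim\Hom(M,N)-\dim\Ext^1(M,N),
\]
and $\<P(i),d\>=d_i$.
\item[Gabriel's theorem] The form $(-,-)$ is positive definite and each root is positive or negative.
Dimension vectors give a bijection from the isomorphism classes of indecomposables to the positive roots.
Every indecomposable $M$ satisfies $\Ext^1(M,M)=0$.
\item[Auslander--Reiten formula] If $M$ is indecomposable and not projective, then $\tau M$ is indecomposable and
\begin{equation}\label{eq:AR}
    \<M,d\>=-\<d,\tau M\>\qquad\text{for all } d\in\RR^{Q_0}.
\end{equation}
\end{description}
Since the highest root has height $h-1$, we have $\dim M<h$ for each indecomposable $M$.
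Note also that, for any stability function and any nonzero dimension vectors $d$ and $e$,
the slope $\mu(d+e)$ is an average of $\mu(d)$ and $\mu(e)$ with positive weights.

\section{Slopes and translations}\label{sec:tau}
In this section, $Z$ is an arbitrary stability function on $\h(Q)$.

\begin{proposition}[cf.\ \cite{DGK}]\label{prop:tau}
If $\mu(\tau M)<\mu(M)$ for every non-projective indecomposable $M$, then $Z$ is total.
\end{proposition}
\begin{proof}
Consider the finitely many pairs $A,B$ of non-isomorphic indecomposables with $\<A,B\>>0$.
We claim that $\mu(A)<\mu(B)$ for all of them.
Suppose not, and choose such a pair with $g=\mu(A)-\mu(B)\ge0$ maximal.
Then for all indecomposables $X,Y$,
\begin{equation}\label{eq:gap}
    \mu(X)-\mu(Y)\ge g\quad\Longrightarrow\quad\<Y,X\>\ge0.
\end{equation}
Indeed, if $\<Y,X\><0$, then $Y$ is not projective and $\<X,\tau Y\>>0$ by \eqref{eq:AR}.
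As $\mu(X)-\mu(\tau Y)>g$, this contradicts maximality.

In particular $\<B,A\>\ge0$. Positive definiteness gives
\[
    1\le\<B-A,B-A\>=2-\<A,B\>-\<B,A\>.
\]
Hence $\<A,B\>=1$, $\<B,A\>=0$ and $B-A$ is a root.
So one of the following holds for the dimension vector of some indecomposable $C$.
\begin{itemize}
\item $B=A+C$. Then $\mu(C)\le\mu(B)$ by averaging, and $\<C,A\>=-1$.
\item $A=B+C$. Then $\mu(C)\ge\mu(A)$ by averaging, and $\<B,C\>=-1$.
\end{itemize}
Both contradict \eqref{eq:gap}, which proves the claim.

Now let $M$ be indecomposable, let $0\ne L\subsetneq M$, and let $A$ be an indecomposable summand of $L$.
By heredity, $\Ext^1(A,M)$ is a quotient of $\Ext^1(M,M)=0$.
Thus $\<A,M\>=\dim\Hom(A,M)>0$ and the claim gives $\mu(A)<\mu(M)$.
Averaging over the summands of $L$, we get $\mu(L)<\mu(M)$.
\end{proof}

\section{The weight of a star}\label{sec:theta}
From here on, $u$, $\kappa$ and $\theta$ are as in \S~\ref{sec:formula}, and $\eps$ satisfies \eqref{eq:eps}. Put
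\[
    \chi=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}-1\le2.
\]
Along each arm $u$ is an arithmetic progression, which would reach zero one step beyond the end.
So $(u,S(i))=0$ for $i\ne0$, while $(u,S(0))=2-\sum_a(1-1/p_a)=\chi$.
Therefore $(u,d)=\chi d_0$ for all $d$, and $\chi=(u,u)>0$.
Since $\theta(d)=\<u,d\>-\<d,u\>$, we obtain
\begin{equation}\label{eq:theta}
    \theta(d)=\chi d_0-2\<d,u\>=2\<u,d\>-\chi d_0.
\end{equation}

When working on the $a$-th arm, we write $p=p_a$ and label the vertices $0,1,\ldots,p-1$, starting from the centre.
For $1\le j<p$, let $\eta_j=1$ if $Q$ contains the arrow $j-1\to j$, and $\eta_j=-1$ if it contains $j\to j-1$.
The contribution of this arrow to $\theta(d)$ is
\begin{equation}\label{eq:arrow}
    \frac{\eta_j}{p}\big((p-j)\,d_{j-1}-(p-j+1)\,d_j\big).
\end{equation}

\subsection{The basic inequality}

\begin{lemma}\label{lem:bound}
For every $d\in\ZZ^{Q_0}$, we have $|\theta(d)|\le(d,d)-\chi d_0^2$.
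\end{lemma}
\begin{proof}
On the $a$-th arm, set $d_p=0$ and $x_{a,j}=d_{j-1}-d_j$ for $1\le j\le p$.
Then $\sum_{k>j}x_{a,k}=d_j$, so the bracket in \eqref{eq:arrow} equals $\sum_{k>j}(x_{a,j}-x_{a,k})$. Hence
\begin{equation}\label{eq:linear}
    |\theta(d)|\le\sum_{a=1}^3\frac1{p_a}\sum_{j<k}|x_{a,j}-x_{a,k}|.
\end{equation}
Expanding the squares shows that $(d,d)=\sum_{a,j}x_{a,j}^2-d_0^2$.
As $\sum_jx_{a,j}=d_0$, Lagrange's identity reads
$p_a\sum_jx_{a,j}^2=d_0^2+\sum_{j<k}(x_{a,j}-x_{a,k})^2$. Hence
\begin{equation}\label{eq:square}
    (d,d)-\chi d_0^2=\sum_{a=1}^3\frac1{p_a}\sum_{j<k}(x_{a,j}-x_{a,k})^2.
\end{equation}
Now compare \eqref{eq:linear} with \eqref{eq:square}, using $|t|\le t^2$ for $t\in\ZZ$.
\end{proof}

\subsection{Modules on an arm}
An indecomposable $X$ with $X_0=0$ is supported on a single arm.
Its dimension vector is a positive root of type $A$,
that is, the indicator vector of an interval $[s,t]$ with $1\le s\le t<p$.
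We write $v(X)$ for the vertex $s-1$. Since $\eps\le1/2$, we have
\begin{equation}\label{eq:kappa}
    \kappa(X)=\eps^s+\cdots+\eps^t<\eps^{|v(X)|}.
\end{equation}

\begin{lemma}\label{lem:arm}
Let $X$ be indecomposable with $X_0=0$, and let $v=v(X)$.
Then either $\theta(X)>0$ and $\<X,S(v)\>=-1$, or $\theta(X)<0$ and $\<S(v),X\>=-1$.
\end{lemma}
\begin{proof}
By \eqref{eq:arrow},
\[
    p\,\theta(X)=-\eta_s(p-s+1)-\sum_{j=s+1}^t\eta_j+\eta_{t+1}(p-t-1),
\]
where the last term is absent if $t=p-1$.
The terms after the first add up to at most $p-s-1$ in absolute value.
So $\theta(X)$ is positive if $Q$ contains the arrow $s\to v$, and negative if it contains $v\to s$.
In these two cases $\<X,S(v)\>=-1$ and $\<S(v),X\>=-1$, respectively.
\end{proof}

\section{Reineke's conjecture}\label{sec:proof}
In this section, we check the hypothesis of Proposition~\ref{prop:tau}.
Fix a non-projective indecomposable $M$ and put
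\[
    N=\tau M,\qquad r=\dim M_0,\qquad r'=\dim N_0.
\]
By \eqref{eq:AR} we have $\<M,u\>=-\<u,N\>$, so \eqref{eq:theta} gives
\begin{equation}\label{eq:drop}
    \theta(M)-\theta(N)=\chi(r+r').
\end{equation}

\subsection{At the centre}

\begin{proposition}\label{prop:centre}
If $r+r'>0$, then $\mu(N)<\mu(M)$.
\end{proposition}
\begin{proof}
We first show that $\omega=r'\theta(M)-r\theta(N)$ is positive.
Let $P=P(0)$, which has dimension one at the centre.
Then $\theta(P)=\chi-2$ by \eqref{eq:theta}, and by \eqref{eq:AR},
\[
    m:=(P,M)=\<P,M\>-\<P,N\>=r-r'.
\]
The reflection $b=M-mP$ of the root $M$ in the root $P$ satisfies
\[
    (b,b)=2,\qquad b_0=r',\qquad\theta(b)=\theta(M)+m(2-\chi).
\]
Lemma~\ref{lem:bound} gives $|\theta(b)|\le2-\chi r'^2$.
Together with \eqref{eq:drop}, $m^2\ge|m|$ and $\chi\le2$, this yields
\begin{align*}
    \omega&=\chi r(r+r')-m\,\theta(M)\\
    &=\chi r(r+r')+m^2(2-\chi)-m\,\theta(b)\\
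    &\ge\chi\big(r(r+r')+|m|(r'^2-1)\big).
\end{align*}
The last expression is positive if $r,r'\ge1$.
If exactly one of $r,r'$ vanishes, it equals $\chi r'(r'^2-1)$ or $\chi r(r-1)$, so $\omega\ge0$.
In that case $\omega$ is $r'\theta(M)$ with $M_0=0$, or $-r\theta(N)$ with $N_0=0$,
which is nonzero by Lemma~\ref{lem:arm}. Thus $\omega>0$ in all cases.

Since $p_1p_2p_3\,u$ is integral, it follows that $\omega\ge1/(p_1p_2p_3)$.
Every indecomposable $X$ satisfies $0\le\kappa(X)-\dim X_0<h\eps$, and $|\theta(X)|\le2$ by Lemma~\ref{lem:bound}.
Hence, by \eqref{eq:eps},
\[
    \kappa(N)\theta(M)-\kappa(M)\theta(N)>\omega-4h\eps\ge0.\qedhere
\]
\end{proof}

\subsection{Away from the centre}

\begin{proposition}\label{prop:arms}
If $r=r'=0$, then $\mu(N)<\mu(M)$.
\end{proposition}
\begin{proof}
By \eqref{eq:drop} and Lemma~\ref{lem:arm}, $\theta(M)$ and $\theta(N)$ have a common value $c\ne0$.

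If $c>0$, let $v=v(M)$. Then $\<S(v),N\>=-\<M,S(v)\>=1$ by \eqref{eq:AR} and Lemma~\ref{lem:arm}.
So $N_v\ne0$, and \eqref{eq:kappa} gives $\kappa(N)\ge\eps^{|v|}>\kappa(M)$.

If $c<0$, let $v=v(N)$. Then $\<M,S(v)\>=-\<S(v),N\>=1$.
So $M_v\ne0$, and $\kappa(M)\ge\eps^{|v|}>\kappa(N)$.

In both cases $c/\kappa(N)<c/\kappa(M)$.
\end{proof}

\subsection{Summary}
Propositions~\ref{prop:centre} and~\ref{prop:arms} show that $\tau$ lowers the slope of
every non-projective indecomposable. Proposition~\ref{prop:tau} now gives the result.

\begin{theorem}\label{thm:main}
Let $Q$ be a Dynkin quiver and let $\eps$ satisfy \eqref{eq:eps}.
Then every indecomposable in $\h(Q)$ is stable for the stability function $Z=\kappa+\ii\,\theta$ defined by \eqref{eq:Z}.
\end{theorem}

We also recover the two other forms in which the result appears in \cite{CQZ}.
The first says that the associated product of quantum dilogarithms has one factor for each positive root.

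\begin{corollary}
Let $Q$ be a Dynkin quiver.
\begin{enumerate}
\item Some total stability function on $\h(Q)$ gives pairwise distinct slopes to the indecomposables.
\item $\h(Q)$ is the heart of a Bridgeland stability condition on $\mathcal{D}^b(\h(Q))$
for which all indecomposable objects are stable.
\end{enumerate}
\end{corollary}
\begin{proof}
Totality amounts to finitely many strict inequalities, so it is an open condition on $Z$.
Distinct positive roots are not proportional, so they have distinct slopes for generic $Z$. This gives (1).

The map $\ii Z$ sends nonzero modules to the upper half-plane, with argument increasing in $\mu$.
As $\h(Q)$ has finite length, $\ii Z$ defines a stability condition with heart $\h(Q)$,
whose stable objects are the shifts of the stable modules \cite[Propositions~2.4 and~5.3]{Bri}.
By heredity, each indecomposable object of $\mathcal{D}^b(\h(Q))$ is a shift of an indecomposable module.
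This gives (2).
\end{proof}

\begin{example}
Let $Q$ be the quiver of type $E_7$ with arrows $6\to5\to4\to3\to2\to1$ and $3\to7$.
By \cite{Mar}, it has no total stability function with $\kappa=\dim$.
Its centre is the vertex $3$, and $(p_1,p_2,p_3)=(2,3,4)$.
We find $12u=(4,8,12,9,6,3,6)$, so on the simples $S(1),\ldots,S(7)$ formula \eqref{eq:Z} reads
\[
    \kappa=(\eps^2,\eps,1,\eps,\eps^2,\eps^3,\eps),\qquad
    12\,\theta=(-8,-8,5,6,6,6,-12).
\]
By Theorem~\ref{thm:main}, this is total for $0<\eps\le1/1728$.
\end{example}

\begin{thebibliography}{BGMS}

\bibitem[AI]{AI}
P.~J. Apruzzese and K. Igusa,
\emph{Stability conditions for affine type $A$}, arXiv:1804.09100.

\bibitem[ARS]{ARS}
M. Auslander, I. Reiten and S.~O. Smal\o,
\emph{Representation theory of Artin algebras},
Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem[BGMS]{BGMS}
E. Barnard, E. Gunawan, E. Meehan and R. Schiffler,
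\emph{Cambrian combinatorics on quiver representations (type $A$)}, arXiv:1912.02840.

\bibitem[B]{Bri}
T. Bridgeland,
\emph{Stability conditions on triangulated categories},
Ann. of Math. 166 (2007), 317--345.

\bibitem[CQZ]{CQZ}
W. Chang, Y. Qiu and X. Zhang,
\emph{Geometric model for module categories of Dynkin quivers via hearts of total stability conditions},
arXiv:2208.00073.

\bibitem[DSW]{DSW}
C. Defant, M. Sherman-Bennett and N. Williams,
\emph{Permutahedron triangulations via total linear stability and the dual braid group}, arXiv:2509.11497.

\bibitem[DGK]{DGK}
Y. Diaz, C. Gilbert and R. Kinser,
\emph{Total stability and Auslander--Reiten theory for Dynkin quivers}, arXiv:2208.02445.

\bibitem[GL]{GL}
W. Geigle and H. Lenzing,
\emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras},
Lecture Notes in Math. 1273, Springer, 1987, 265--297.

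\bibitem[HH]{HH}
P. Huang and Z. Hu,
\emph{Stability and indecomposability of the representations of quivers of $A_n$-type}, arXiv:1905.11841.

\bibitem[Ke]{Kel}
B. Keller,
\emph{On cluster theory and quantum dilogarithm identities}, arXiv:1102.4148.

\bibitem[K]{King}
A.~D. King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Ki]{Kin}
R. Kinser,
\emph{Total stability functions for type $\mathbb{A}$ quivers}, arXiv:2002.12396.

\bibitem[M]{Mar}
R. Marczinzik,
\emph{On total stability conditions for Dynkin quivers}, arXiv:2205.00947.

\bibitem[Q]{Qiu}
Y. Qiu,
\emph{Stability conditions and quantum dilogarithm identities for Dynkin quivers},
Adv. Math. 269 (2015), 220--264.

\bibitem[QZ]{QZ}
Y. Qiu and X. Zhang,
\emph{Geometric classification of total stability spaces}, arXiv:2202.00092.

\bibitem[Re]{Rei}
M. Reineke,
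\emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli},
Invent. Math. 152 (2003), 349--368.

\bibitem[Ru]{Rud}
A. Rudakov,
\emph{Stability for an abelian category},
J. Algebra 197 (1997), 231--245.

\bibitem[S]{Sch}
A. Schofield,
\emph{General representations of quivers},
Proc. London Math. Soc. 65 (1992), 46--64.

\end{thebibliography}

\end{document}
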